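# Entropy production rate for an underdamped Brownian particle in a rough temperature field

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady state entropy production rate $\dot e_p$ is determined for an underdamped Brownian particle in a periodic temperature field that need not be differentiable. The dimension and the temperature ratio are arbitrary, and any bounded force may act. For every continuous nonconstant field, the excess of $\dot e_p$ over the overdamped rate is asymptotic at small mass $m$ to an explicit nonlocal functional of $\ln T$. The known entropy anomaly is its smooth special case. For fields that are only bounded and measurable, matching upper and lower bounds are obtained. They show that $\dot e_p$ has a finite small-mass limit if and only if $\nabla T$ is square integrable. In a self-affine field with roughness exponent $\alpha$, the rate grows as $m^{\alpha-1}$, and the prefactor is found exactly. Without force and at weak temperature contrast, the nonlocal formula holds uniformly over all masses and all profiles.

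## I. Introduction

A Brownian particle in a medium of nonuniform temperature is one of the simplest systems that remain out of equilibrium. With a periodic potential added, it becomes the Büttiker–Landauer heat engine [1,2]. Its entropy production rate can be written in terms of the phase space density [3,4]. However, this density is not known explicitly when the temperature varies, so evaluating the rate is a separate problem.

Taye [5] studied the entropy production and extraction rates of this system in one dimension. He concluded that the underdamped and overdamped rates agree at steady state and vanish at stall (see also [6]). The underdamped rate there is evaluated with a local Maxwellian, which leaves the streaming term of the Kramers equation unbalanced and therefore misses the conduction of kinetic energy.

This conduction is understood in two situations. For a smooth temperature, the small-mass energetics were examined by Matsuo and Sasa [7], and Celani *et al.* [8] found that the rate exceeds the overdamped one by the *entropy anomaly* $\frac{d+2}{6\gamma}\langle|\nabla T|^2/T\rangle$ (see also [9]). Birrell [10] proved the corresponding limit on finite time intervals. He allowed matrix friction, magnetic fields and time dependence, but required a temperature that is at least twice differentiable. Convergence of the phase space law uniformly in time was recently treated by Xie and Zhang [11]. For a temperature step, on the other hand, the heat leak diverges as $m^{-1/2}$, as found by physical arguments, asymptotic analysis and simulation [12–14]. In Ref. [8], the anomaly and the leak are regarded as effects of different nature. Neither theory covers a continuous field with structure at all scales, where the anomaly is infinite and there is no step to analyze.

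In this work, the exact leading rate is derived for every continuous temperature field, and its order of magnitude for every measurable field bounded between two positive constants. This gives the necessary and sufficient condition for a finite anomaly, and it places the anomaly and the step leak under one law. The derivation uses the standard corrector method [15], as Ref. [10] does. The new step is to keep the streaming term inside the corrector equation, which can still be solved exactly, so that no gradient expansion is needed.

Section II presents the model and the results. Section III derives the bounds for an arbitrary temperature, and Section IV derives the exact rate. Section V treats self-affine fields and the ratchet, and Section VI concludes. The estimates on the steady state and the Gaussian calculations are given in two appendices.

## II. Entropy production and entropy extraction

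Consider a particle in a $d$-dimensional periodic box of side $L_0$, with
$$
m\frac{dv}{dt}=-\gamma v+F(x)+\sqrt{2\gamma T(x)}\,\xi(t),\qquad \frac{dx}{dt}=v .\tag{1}
$$
Here $k_B=1$, the friction $\gamma$ is constant, and $\xi$ is standard white noise. The force may include a ratchet potential and a load.

Let $T_c$ be a positive lower bound for $T$. We measure length in units of $L_0$, temperature in $T_c$, velocity in $\sqrt{T_c/m}$, force in $T_c/L_0$ and time in $\gamma L_0^2/T_c$. The mass then enters only through
$$
\epsilon=\frac{\sqrt{mT_c}}{\gamma L_0}.\tag{2}
$$
We assume only that $T$ and $F$ are measurable, with $1\le T\le\tau$ and $|F|\le F_0$. Positive constants $c,c_0,C$ depend only on $d,\tau,F_0$, and $C_n$ also depends on $n$. The $L^2$ norm on the box is $\|\cdot\|$, and $H^1$ is the space of periodic functions with square integrable gradient.

The steady state density $P(x,v)$ obeys
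$$
v\cdot\nabla_xP+F\cdot\nabla_vP=\nabla_v\cdot j,\qquad j=\frac{vP+T\nabla_vP}{\epsilon}.\tag{3}
$$
By a steady state we mean a probability density that solves Eq. (3) weakly and has $(1+|v|)^n(P+|\nabla_vP|)\in L^2$ for all $n$. One exists (Appendix A), and the results hold for every such state. The position density and the current are $\rho=\int P\,dv$ and $J=\int j\,dv$, and $\nabla\cdot J=0$. For test functions $\phi$ that are Lipschitz in $x$ and smooth with polynomial growth in $v$, Eq. (3) reads
$$
\langle\mathcal L\phi\rangle=0,\qquad \mathcal L=\epsilon v\cdot\nabla_x+(\epsilon F-v)\cdot\nabla_v+T\Delta_v .\tag{4}
$$

The entropy production and extraction rates are [3,4]
$$
\dot e_p=\int\frac{|j|^2}{TP}\,dx\,dv,\qquad \dot h_d=\frac1{\epsilon^2}\Big\langle\frac{|v|^2}{T}-d\Big\rangle .\tag{5}
$$
They are equal at steady state. Appendix A checks this for rough coefficients.

The overdamped density $\rho_0$ is the normalized solution of $\nabla\cdot J_0=0$, and $\dot e_p^{\,0}$ is its entropy production rate:
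$$
p=T\rho_0,\qquad J_0=F\rho_0-\nabla p,\qquad \dot e_p^{\,0}=\int\frac{|J_0|^2}{p}\,dx=\int\frac{F\cdot J_0}{T}\,dx .\tag{6}
$$

Write $\theta=\ln T=\sum_k\theta_ke^{ik\cdot x}$, with $k\in2\pi\mathbb Z^d$, and define
$$
N^2=\sum_k\frac{k^2}{1+\epsilon^2k^2}\,|\theta_k|^2 .\tag{7}
$$

*Result I (arbitrary temperature).* Whenever $\epsilon F_0\le c_0$,
$$
c\,N^2\le\dot e_p\le C\,(N^2+\dot e_p^{\,0}).\tag{8}
$$
For $F=0$ this covers all masses. Moreover, for fixed $T$ and $F$,
$$
\lim_{\epsilon\to0}\dot e_p=
\begin{cases}\displaystyle \dot e_p^{\,0}+\frac{d+2}{6}\int p\,|\nabla\theta|^2dx,&T\in H^1,\\[2mm] +\infty,&T\notin H^1.\end{cases}\tag{9}
$$

To state the exact rate, introduce
$$
w(u)=u\,[u+d(1-u)],\qquad g(u)=-u-\ln(1-u),\qquad \chi(s)=\int_0^1w(u)\,e^{-sg(u)}du .\tag{10}
$$
Note that $\chi(0)=(d+2)/6$. Let $\theta^{(s)}=e^{s\Delta/2}\theta$ be $\theta$ smoothed by a Gaussian of variance $s$ in each direction, and set
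$$
\mathcal A=\int_0^1du\,w(u)\int dx\;p(x)\,\big|\nabla\theta^{(s)}(x)\big|^2\Big|_{s=\epsilon^2T(x)g(u)} .\tag{11}
$$
The gradient is taken before $s$ is substituted. Thus $\mathcal A$ is the usual anomaly, averaged over blurrings of $\ln T$ on the scale of the local inertial length $\ell(x)=\sqrt{mT(x)}/\gamma$.

*Result II (exact rate).* If $T$ is nonconstant and is either continuous or in $H^1$, then
$$
\boxed{\;\lim_{\epsilon\to0}\frac{\dot e_p-\dot e_p^{\,0}}{\mathcal A}=1 .\;}\tag{12}
$$

*Result III (all masses).* If $F=0$ and $1\le T\le1+\delta$, then
$$
\dot e_p=\big(1+o(1)\big)\sum_k k^2\chi(\epsilon^2k^2)\,|\theta_k|^2\qquad(\delta\to0),\tag{13}
$$
uniformly in $0<\epsilon<\infty$ and in the measurable profile $T$.

Equation (13) identifies $\chi$ as a wave-number-dependent thermal conductivity, a notion familiar in phonon transport [16].

## III. Arbitrary temperature case

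In Appendix A it is shown that, for $\epsilon F_0\le1$,
$$
P(x,v)\le C_n(1+|v|)^{-n}\ \text{ for all } n,\qquad c\le\rho,\,p\le C,\qquad p\in H^1 .\tag{14}
$$
These bounds do not depend on the mass or on the shape of the profile.

Let $G=(1-\epsilon^2\Delta)^{-1}$. It acts as $Gf(x)=\int K(z)f(x-\epsilon z)\,dz$, where
$$
K(z)=\int_0^\infty(4\pi s)^{-d/2}e^{-s-|z|^2/4s}\,ds .
$$
The kernel $K$ is a probability density, and $(1+|z|)(K+|\nabla K|)$ is integrable. Let $N(f)$ denote the quantity (7) for a function $f$. Minimizing mode by mode gives
$$
N(f)^2=\min_{f_1\in H^1}\big\{\epsilon^{-2}\|f-f_1\|^2+\|\nabla f_1\|^2\big\}
=\frac1{2\epsilon^2}\int K(z)\,\|f(\cdot+\epsilon z)-f\|^2dz ,\tag{15}
$$
with the minimum at $f_1=Gf$. The last expression is a functional of the Bourgain–Brezis–Mironescu type [17]. It shows that $N(T)$, $N(1/T)$ and $N=N(\theta)$ are comparable.

In this section $r$ stands for any function of $x$ with $\|r\|\le C\sqrt{\dot e_p}$. For a fixed polynomial $Q(v)$, the Cauchy–Schwarz inequality and Eq. (14) give $\int Qj\,dv=r$. By the definition of $j$, this means $\int v_iQP\,dv=T\int\partial_iQ\,P\,dv+\epsilon r$. Induction on the degree yields
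$$
\int QP\,dv=\rho\int QM_T\,dv+\epsilon r ,\tag{16}
$$
where $M_T$ is the normalized Maxwellian at temperature $T(x)$.

### A. Upper bound

Put $b=G(1/T)$. Adding $\langle\mathcal L(b|v|^2/2)\rangle=0$ to $\epsilon^2\dot h_d$ gives
$$
\epsilon^2\dot e_p=\Big\langle(T^{-1}-b)(|v|^2-dT)+\frac\epsilon2|v|^2\,v\cdot\nabla b+\epsilon\, bF\cdot v\Big\rangle .
$$
Integration by parts in $v$ shows that
$$
\int(|v|^2-dT)P\,dv=\epsilon\int v\cdot j\,dv,\qquad \int|v|^2vP\,dv=\epsilon\int(|v|^2+2T)\,j\,dv .
$$
We also have $F/T=\nabla\ln p+J_0/p$ and $\int J\cdot\nabla\ln p\,dx=0$. Hence
$$
\dot e_p=\int j\cdot\Big[\frac{T^{-1}-b}{\epsilon}(v-\epsilon F)+\Big(\frac{|v|^2}2+T\Big)\nabla b+\frac{J_0}{p}\Big]dx\,dv .\tag{17}
$$
By the Cauchy–Schwarz inequality and Eqs. (14) and (15), the right side is at most $C\sqrt{\dot e_p}\,\big(N+\sqrt{\dot e_p^{\,0}}\big)$. This proves the upper bound in Eq. (8).

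### B. Lower bound

The idea is that small dissipation forces both $T\rho$ and $T^2\rho$ to be nearly smooth, and therefore also their ratio. Take the moments of Eq. (3) with $v$ and with $|v|^2v$, and use Eq. (16). After a factor $d+2$ is cancelled in the second equation,
$$
\nabla(T\rho)=F\rho-J+\epsilon\nabla\!\cdot r,\qquad \nabla(T^2\rho)=TF\rho+r+\epsilon\nabla\!\cdot r .\tag{18}
$$
The current $J$ is itself a term of type $r$.

Define $\widetilde T=G(T^2\rho)/G(T\rho)$, which lies in $[1,\tau]$. Since $1-G=-\epsilon^2G\Delta$, we have the identities
$$
G(T\rho)\,\nabla\widetilde T=G\nabla(T^2\rho)-\widetilde T\,G\nabla(T\rho),
$$
$$
T\rho\,\frac{T-\widetilde T}{\epsilon}=-\epsilon\, G\Delta(T^2\rho)+\epsilon\,\widetilde T\,G\Delta(T\rho).
$$
The operators $G$, $\epsilon G\partial_i$ and $\epsilon^2G\partial_i\partial_l$ have norm at most one on $L^2$. Substituting Eq. (18) therefore gives
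$$
\begin{aligned}
G(T\rho)\,\nabla\widetilde T&=\int K(z)\,(F\rho)(x-\epsilon z)\,\big[T(x-\epsilon z)-\widetilde T(x)\big]dz+r,\\
T\rho\,\frac{T-\widetilde T}{\epsilon}&=-\int\nabla K(z)\cdot(F\rho)(x-\epsilon z)\,\big[T(x-\epsilon z)-\widetilde T(x)\big]dz+r .
\end{aligned}\tag{19}
$$

Let $D=\|\nabla\widetilde T\|+\epsilon^{-1}\|T-\widetilde T\|$, which is finite. The square bracket in Eq. (19) has norm at most $\epsilon(1+|z|)D$. Because $c\le\rho\le C$, it follows that
$$
D\le C\sqrt{\dot e_p}+C\epsilon F_0D .
$$
For $\epsilon F_0\le c_0$, with $c_0\le1$ small enough, the last term is absorbed on the left. Since $N(T)\le D$ by Eq. (15), the lower bound in Eq. (8) follows.

As $\epsilon\to0$, $N^2$ increases to $\sum_kk^2|\theta_k|^2$. This sum is infinite exactly when $T\notin H^1$, which proves the second line of Eq. (9).

## IV. Derivation of the exact rate

### A. An identity valid at finite mass

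Split $\theta$ into a smooth and a rough part:
$$
\bar\theta=G\theta,\qquad\eta=\theta-\bar\theta,\qquad\bar T=e^{\bar\theta}.
$$
The function $\bar T$ is Lipschitz and lies in $[1,\tau]$, and $\|\eta/\epsilon\|^2+\|\nabla\bar\theta\|^2=N^2$. For a parameter $T_0\in[1,\tau]$, let
$$
H_2=\frac{|v|^2}{T_0}-d,\qquad H_3=(H_2-2)\,v,\qquad S=-\eta H_2-\frac\epsilon2H_3\cdot\nabla\bar\theta .
$$
Add Eq. (4), with $\phi=|v|^2/(2\bar T)+(d+2)\bar\theta/2$, to $\epsilon^2\dot h_d$. Using $T=\bar Te^{\eta}$, we get
$$
\epsilon^2\dot e_p=\big\langle S|_{T_0=\bar T(x)}+R\big\rangle+\epsilon^2\!\int\frac{F\cdot J}{\bar T}dx,\qquad
R=(e^{-\eta}-1+\eta)\frac{|v|^2}{\bar T}+d\,(e^\eta-1-\eta).\tag{20}
$$

The term $R$ is quadratic in $\eta$. The term $S$ is only linear in the small quantities, so its average cannot be computed in local equilibrium. We remove it with a corrector. At fixed $T_0$, the mode $\theta_ke^{ik\cdot x}$ enters $S$ with the factor
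$$
\hat S=-\frac{\kappa^2H_2+\frac i2\kappa\cdot H_3}{1+\kappa^2},\qquad\kappa=\epsilon k .
$$
In Appendix B we solve
$$
-\mathcal L_\kappa\varphi=\hat S,\qquad\mathcal L_\kappa=i\kappa\cdot v-v\cdot\nabla_v+T_0\Delta_v .\tag{21}
$$
Write $\partial_0=\partial/\partial T_0$, and let $[\cdot]_0$ be the average over $M_{T_0}$. The solution satisfies
$$
|\partial_0^a\nabla_v^b\varphi|\le C(1+|v|)^3\min(|\kappa|,1)\qquad(0\le a,b\le2),\tag{22}
$$
and, with $\Lambda=T_0\kappa^2\chi(T_0\kappa^2)$,
$$
[\nabla_v\varphi]_0=0,\qquad T_0[\Delta_v\varphi]_0=\Lambda-\frac{d\,\kappa^2}{1+\kappa^2},\qquad[v\,\partial_0\varphi]_0=i\kappa\,\chi(T_0\kappa^2).\tag{23}
$$

*Substitution of a varying temperature.* Suppose that a symbol $\sigma(\kappa,T_0)$, with values in a Hilbert space, satisfies
$$
|\sigma|+|\partial_0\sigma|\le C\min(|\kappa|,1).\tag{24}
$$
Associate with it the field $Y(x,T_0)=\epsilon^{-1}\sum_k\sigma(\epsilon k,T_0)\,\theta_ke^{ik\cdot x}$. Parseval's identity gives $\|Y\|+\|\partial_0Y\|\le CN$ for each $T_0$. Integrating $\partial_0Y$ over $T_0$ and using the Cauchy–Schwarz inequality, we obtain
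$$
\Big\|\sup_{T_0}|Y|\Big\|\le CN,\qquad\Big\|\sup_{|T_0-T_0'|\le\delta}|Y(\cdot,T_0)-Y(\cdot,T_0')|\Big\|\le C\sqrt\delta\,N .\tag{25}
$$
These bounds allow $T_0$ to be replaced by a function of $x$.

Let $\Psi(x,v,T_0)$ be the field with symbol $\varphi$. We apply Eq. (4) to $\epsilon\Psi(x,v,\bar T(x))$. This is done first for a finite Fourier sum, and Eqs. (22) and (25), applied to the tail of the series, justify the limit. By Eq. (21), the terms with frozen temperature give $-S$. Adding the result to Eq. (20) leaves
$$
\dot e_p=\Big\langle\frac R{\epsilon^2}+\frac{T-\bar T}{\epsilon}\,\Delta_v\Psi+\bar T\,(v\cdot\nabla\bar\theta)\,\partial_0\Psi+F\cdot\nabla_v\Psi\Big\rangle+\int\frac{F\cdot J}{\bar T}\,dx ,\tag{26}
$$
where $T_0=\bar T(x)$ is substituted after differentiation.

Equation (26) is exact. At fixed $v$, each of its first three terms has $L^1$ norm in $x$ at most $C(1+|v|)^4N^2$. The two force terms contribute at most $CF_0(N+\sqrt{\dot e_p})$. Thus only the leading order of $P$ is needed from now on.

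### B. Continuous temperature without a square integrable gradient

Here $N\to\infty$, so the force terms are $o(N^2)$ by Eq. (8). Also $\eta\to0$ uniformly, and Appendix A shows that
$$
\sup_{x,v}\,(1+|v|)^n\,|P-\rho_0M_T|\to0\quad\text{for all }n .\tag{27}
$$
At a cost $o(N^2)$, we may therefore replace $P$ in Eq. (26) by $\rho_0M_{\bar T}$, then $[R]_0$ by $d\eta^2$, and $T-\bar T$ by $\bar T\eta$. The term $d\eta^2$ cancels against the second term of $T_0[\Delta_v\varphi]_0$ in Eq. (23). What remains, and the functional (11), can be written as
$$
\dot e_p=\int\rho_0\,Y_1\cdot Y_2\big|_{T_0=\bar T(x)}dx+o(N^2),\qquad\mathcal A=\int\rho_0\,|Y_3|^2\big|_{T_0=T(x)}dx .\tag{28}
$$
The three real fields $Y_1,Y_2,Y_3$ have the symbols
$$
\sigma_1=\frac{(\kappa^2,\,i\kappa)}{1+\kappa^2},\qquad\sigma_2=T_0\,\chi(T_0\kappa^2)\,(\kappa^2,\,i\kappa),\qquad\sigma_3=i\kappa\sqrt{T_0}\;e^{-T_0\kappa^2g(u)/2}.
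$$
The first two take values in $\mathbb C^{d+1}$, and the third in $L^2(w\,du)^d$.

Since $w\le d\cdot u$ and $g\ge u^2/2$, we have $\int_0^1w\,(1+sg)^2e^{-sg}du\le C/(1+s)$. It follows that all three symbols obey Eq. (24), and that $\sigma_1$ and $\sigma_3$ are Lipschitz in $\kappa$. Their products agree:
$$
\sigma_1^*\cdot\sigma_2=|\sigma_3|^2=\Lambda .\tag{29}
$$

We claim that, for fixed $T_0$ and any continuous weight $W$,
$$
\int W\,\big(Y_1\cdot Y_2-|Y_3|^2\big)\,dx=o(N^2).\tag{30}
$$
For $W=e^{il\cdot x}$, the first term equals
$$
\epsilon^{-2}\sum_k\theta^*_{k+l}\,\theta_k\;\sigma_1^*(\epsilon k+\epsilon l)\cdot\sigma_2(\epsilon k).
$$
Dropping $\epsilon l$ from the argument of $\sigma_1$ changes this by at most $C|l|\,\|\theta\|N=o(N^2)$. The same estimate holds for the second term, and the two resulting sums coincide by Eq. (29). A continuous $W$ is a uniform limit of trigonometric polynomials, and the integral is bounded by $CN^2\sup|W|$. This proves Eq. (30).

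Finally, choose a finite continuous partition of unity $\{W_i\}$ such that $T$ differs by at most $\delta$ from a constant $T_i\in[1,\tau]$ on the support of $W_i$. By Eq. (25), setting $T_0=T_i$ in the $i$th piece of each integral in Eq. (28) costs at most $C\sqrt\delta N^2$ in total, once $\epsilon$ is small. Apply Eq. (30) with $W=\rho_0W_i$, let $\epsilon\to0$, and then let $\delta\to0$. We obtain $\dot e_p=\mathcal A+o(N^2)$. Since $\dot e_p\ge cN^2\to\infty$, Eq. (12) follows in this case.

### C. Temperature with a square integrable gradient

Now let $T\in H^1$. For $d\ge2$ such a field may be discontinuous. By Eq. (8), $\dot e_p$ is bounded, so $j$ and $J$ are bounded in $L^2$ and $vP+T\nabla_vP\to0$. Appendix A shows that $\rho\to\rho_0$ weakly. Hence $(1+|v|)^n(P-\rho_0M_T)\to0$ weakly-$*$ in $L^\infty$.

By Eq. (18), $J\to J_0$ weakly in $L^2$. Since $\bar T\to T$ in $L^2$, the last term of Eq. (26) tends to $\dot e_p^{\,0}$.

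Dominated convergence in the Fourier sums gives $\eta/\epsilon\to0$ and $\nabla\bar\theta\to\nabla\theta$ in $L^2$. The first two terms of Eq. (26) therefore vanish in the limit. For fixed $k$, Appendix B gives
$$
\epsilon^{-1}\varphi(\epsilon k)\to-\tfrac i6\,k\cdot H_3 ,\tag{31}
$$
together with the derivatives in Eq. (22). These quantities are bounded by $C(1+|v|)^3|k|$. By dominated convergence and the argument for Eq. (25), $\partial_0\Psi$ and $\nabla_v\Psi$ converge in $L^2$, with the supremum over $T_0$ inside the norm, to the corresponding derivatives of $-\frac16H_3\cdot\nabla\theta$.

The integrand of Eq. (26) thus converges strongly in $L^1$ with the weight $(1+|v|)^{-n}$, for large $n$, and we may pass to the limit. The fourth term drops out because $[\nabla_vH_3]_0=0$. The third tends to
$$
\int\rho_0M_T\,\frac{|v|^2(v\cdot\nabla\theta)^2}{6T}\,dx\,dv=\frac{d+2}6\int p\,|\nabla\theta|^2dx .
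$$
This proves the first line of Eq. (9). The same argument gives $Y_3\to\sqrt{T_0}\,\nabla\theta$, so $\mathcal A$ tends to this same number, which is positive for nonconstant $T$. Results I and II are now proved.

### D. Weak contrast at arbitrary mass

Let $F=0$ and $1\le T\le1+\delta$, and fix $\tau=2$ in all constants. The force terms in Eq. (26) are absent, and $|\eta|\le\delta$. Appendix A shows that Eq. (27) holds as $\delta\to0$, uniformly in $\epsilon$ and $T$. Hence the first formula of Eq. (28) holds with the same uniformity.

By Eq. (25), we may set $\rho_0=1$ and $T_0=1$ at a cost $C\sqrt\delta N^2$. Parseval's identity and Eq. (29) then give
$$
\dot e_p=\sum_kk^2\chi(\epsilon^2k^2)|\theta_k|^2+o(N^2).
$$
The lower bound in Eq. (8) turns the error into a relative one, which proves Result III.

## V. Brownian particle in a self-affine field and in a ratchet potential

### A. Self-affine temperature

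Suppose that $\theta$ is continuous and that, for some $0<\alpha<1$ and $C_\theta>0$,
$$
\lim_{h\to0}\,|h|^{-2\alpha}\int W(x)\,|\theta(x+h)-\theta(x)|^2dx=C_\theta\int W\,dx\tag{32}
$$
for every continuous $W$. In one dimension, almost every path of a fractional Brownian motion with exponent $\alpha\le1/2$ has this property [18]. Subtracting its linear trend makes it periodic. By Eq. (15), $N^2$ is of order $\epsilon^{2\alpha-2}$.

Let $\Gamma_s$ be the Gaussian density of variance $s$ in each direction. Since $\int\nabla\Gamma_s=0$,
$$
|\nabla\theta^{(s)}(x)|^2=-\frac12\iint\nabla\Gamma_s(z)\cdot\nabla\Gamma_s(z')\,|\theta(x-z)-\theta(x-z')|^2\,dz\,dz' .
$$
Rescale $z$ and $z'$ by $\sqrt s$ and use Eq. (32). The quantity $s^{1-\alpha}\int W|\nabla\theta^{(s)}|^2dx$ is bounded for all $s>0$. As $s\to0$, it tends to $C_\theta\int W\,dx$ times
$$
\frac12\int|h|^{2\alpha}\Delta\Gamma_2(h)\,dh=2^{2\alpha-1}\alpha\,\frac{\Gamma(\alpha+d/2)}{\Gamma(d/2)} ,
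$$
where $\Gamma(\cdot)$ on the right is Euler's function.

Now freeze $T(x)$ in Eq. (11) with a partition of unity, as in Section IV B, and use dominated convergence in $u$. In physical units, Result II becomes
$$
\dot e_p\sim 2^{2\alpha-1}\alpha\,\frac{\Gamma(\alpha+d/2)}{\Gamma(d/2)}\Big(\int_0^1w\,g^{\alpha-1}du\Big)\,C_\theta\,\gamma^{1-2\alpha}\,m^{\alpha-1}\int\rho_0T^\alpha dx .\tag{33}
$$
The $u$ integral converges for every $\alpha>0$. Equation (33) holds at any temperature ratio, and the force enters only through $\rho_0$. For example, a static field with the Obukhov–Corrsin exponent $\alpha=1/3$ gives $\dot e_p\propto m^{-2/3}$.

### B. Ratchet with a load

Let $F=-\nabla U_s-f$, with $U_s$ periodic and Lipschitz. The lower bound in Eq. (8) does not involve the current. For any nonconstant temperature, $\dot e_p$ therefore stays bounded away from zero at small mass, even at stall.

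The linear profile of Ref. [5] has a jump when it is continued periodically. Then $|\theta_k|$ is of order $1/|k|$ at large $k$, and $N^2$ is of order $1/\epsilon$. Equation (8) thus reproduces the known exponent $m^{-1/2}$ of Refs. [13,14]. In particular, the underdamped rate for this profile does not agree with the finite overdamped rate.

The same bound limits the efficiency. The heat absorbed per unit time and volume is $\mathcal Q=\epsilon^{-2}\int(dT-|v|^2)P\,dv$. The power is
$$
\dot W=\int\mathcal Q\,dx=f\cdot\int J\,dx=f\cdot\langle F\rangle\le|f|F_0 .
$$
Let $\dot Q_{in}$ and $\dot Q_{out}$ be the integrals of the positive and negative parts of $\mathcal Q$. Then $\dot e_p=-\int(\mathcal Q/T)\,dx\le\dot Q_{out}$. In the engine regime $\dot Q_{out}\le\dot Q_{in}$, so
$$
\frac{\dot W}{\dot Q_{in}}\le\frac{|f|F_0}{cN^2}.\tag{34}
$$
Every such engine with $T\notin H^1$ has vanishing efficiency as $m\to0$, even if its temperature is continuous.

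## VI. Summary and conclusion

The steady state dissipation of a light Brownian particle is governed by the mean square variation of the temperature over one inertial length. It stays finite as $m\to0$ exactly when $T\in H^1$. For every continuous field, its leading value is the overdamped rate plus the nonlocal functional (11). This functional reduces to the entropy anomaly for smooth fields and gives the power law (33) for self-affine ones.

The results assume constant friction and static fields, and no rate of convergence is obtained. For discontinuous fields outside $H^1$ at finite contrast, only the order of magnitude (8) is established here.

## Appendix A: Derivation of the steady state estimates

*Results used from the literature.* First, a nonnegative $H^1$ solution of $\Delta a=\nabla\cdot(Ba)$ on the torus, with $B$ bounded, satisfies $\sup a\le C\inf a$ and has Hölder norm at most $C\sup a$. The constants and the exponent depend only on $d$ and $\sup|B|$ (Theorems 8.20 and 8.24 of [19]).

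Second, we use two theorems of Golse, Imbert, Mouhot and Vasseur [20]. Let $Q_r=\{|X|<r^3,\ |v|<r,\ -r^2<t\le0\}$, and let $f\ge0$ be a weak solution in $Q_1$ of
$$
\partial_tf+v\cdot\nabla_Xf=\nabla_v\cdot(T\nabla_vf)+B\cdot\nabla_vf ,\tag{A1}
$$
with measurable $1\le T\le\tau$ and bounded measurable $B$. Then:

- The Hölder norm of $f$ on any smaller cylinder is bounded by a constant times $\|f\|_{L^2(Q_1)}$.
- The Harnack inequality $\sup_{Q^-}f\le C\inf_{Q^+}f$ holds. Here $Q^+=Q_{r_*}$, and $Q^-\subset Q_1$ is a translate of $Q^+$ backward in time.

All constants depend only on $d$, $\tau$, $\sup|B|$ and, in the first statement, the smaller cylinder.

The function $f=e^{-td}P(x_1+\epsilon X,v)$ solves Eq. (A1) with $B=v-\epsilon F$. Move to the frame with velocity $v_1$, and rescale $(X,v,t)$ by $(r^3,r,r^2)$ with $r=1/(1+|v_1|)$. The drift is then bounded by $1+\epsilon F_0$. Place the point $(x_1,v_1)$ in $Q^-$ and bound the infimum over $Q^+$ by the average. This gives
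$$
P(x_1,v_1)\le C(1+|v_1|)^{4d}\,\epsilon^{-d}\int_{|x-x_1|\le3\epsilon,\ |v-v_1|\le1}P\,dx\,dv ,\tag{A2}
$$
with $C$ uniform for $\epsilon F_0\le1$. Here $P$ is extended periodically.

*Existence.* Fix $\epsilon$ and mollify $T$ and $F$. The function $V_n=(1+|v|^2)^{n/2}$, $n\ge2$, satisfies $\mathcal LV_n\le-V_n+\text{const}$. Hence there is an invariant probability with all velocity moments, and it has a smooth density by Hörmander's theorem. Equation (A2) shows that this density decays faster than any power of $|v|$. Testing Eq. (3) with $V_nP$ bounds $\int V_n|\nabla_vP|^2$ by a constant times $\int V_nP^2$. These bounds do not depend on the mollification, so a weak limit is a steady state.

*Equality of the two rates.* Mollify Eq. (3) in $x$ and test it with $\ln(1+P'/\lambda)$, where $P'$ is the mollified density and $\lambda>0$. The streaming term is a total derivative. After the mollification is removed, so is the force term. Thus $\int j\cdot\nabla_vP/(P+\lambda)=0$. Letting $\lambda\to0$ gives
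$$
\int \frac{T|\nabla_vP|^2}{P}=-\int v\cdot\nabla_vP=d .
$$
Expanding $|j|^2$ in Eq. (5) now gives $\dot e_p=\dot h_d$.

*Bounds independent of the mass.* Assume $\epsilon F_0\le1$. We use Kramers' variable $y=x+\epsilon v$ [21], for which $\mathcal L\phi(y)=\epsilon^2(T\Delta\phi+F\cdot\nabla\phi)$. Define
$$
a(y)=\int(TP)(y-\epsilon v,v)\,dv,\qquad a_F(y)=\int(FP)(y-\epsilon v,v)\,dv .
$$
Equation (4) gives
$$
\Delta a=\nabla\cdot a_F,\qquad|a_F|\le F_0\,a,\qquad 1\le\int a\,dy\le\tau .\tag{A3}
$$
Since $a_F\in L^2$, we have $a\in H^1$. By the elliptic result above, $c\le a\le C$, and $a$ is uniformly Hölder continuous. The probability density of $y$ lies between $a/\tau$ and $a$.

For any $y_0$, let $\zeta=\exp(-\sqrt{1+|z|^2})$ with $z=(y-y_0)/\epsilon$. Its first two derivatives in $z$ are bounded by $C\zeta$. Therefore
$$
\mathcal L(\zeta V_n)\le\zeta\,\big[(C-n)V_n+C_nV_{n-1}\big],
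$$
with $C$ independent of $n$. For large $n$ this is at most $\zeta\,(-V_n+C_n)$. Apply Eq. (4) to the periodized function and use the bound on the density of $y$:
$$
\epsilon^{-d}\int_{\mathbb R^{2d}}\zeta V_nP\le C_n\,\epsilon^{-d}\int_{\mathbb R^{2d}}\zeta P\le C_n .\tag{A4}
$$
With $y_0=x_1+\epsilon v_1$, Eqs. (A2) and (A4) give the upper bound on $P$ in Eq. (14).

For the lower bound, use $a(x_1)\ge c$ and the decay just proved. They give $P\ge c$ at some point with $|x-x_1|\le C\epsilon$ and $|v|\le C$. Apply the Harnack inequality on a large fixed cylinder centered at zero velocity. If its size is $r$, the drift $v$ rescales to order $r^2$, which would affect $r_*$. We avoid this by first setting
$$
\tilde v=e^{t}v,\qquad \tilde X=X
$$
only as a way to see that the drift is bounded on each fixed region, and then arguing locally, as follows. On the region $|v|\le C+2$, the inequality holds on cylinders of one fixed small size, centered at any point, with one constant. Since $P$ is stationary, a cylinder centered at $(X_0,v_0)$ compares the supremum of $P$ over a box of fixed size with its infimum over the same box displaced by $v_0t_*$, where $t_*>0$ is fixed. Thus a lower bound at $(X,v)$ propagates, up to a constant factor, to all points $(X+vt_*+X',\,v+v')$ with $|X'|,|v'|\le c$. A bounded number of such steps brings the velocity to zero, with a bounded displacement in $X$. At zero velocity, a bounded number of further steps reaches $X=0$. Hence $P(x_1,v)\ge c$ for $|v|\le c$, and so $\rho\ge c$.

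*The overdamped density.* Let $\epsilon\to0$. Along a subsequence, $\rho$ converges weakly-$*$ to some $\rho_0$, and $a$ converges uniformly to some $p$. By Eq. (14), $a-T\rho$ and $a_F-F\rho$ tend to zero as distributions. Thus $p=T\rho_0$ and $\Delta p=\nabla\cdot(Fp/T)$. The limit $p$ is continuous, belongs to $H^1$, and satisfies $c\le p\le C$.

If $p'$ is another positive solution, then $p'-p\min(p'/p)$ is a nonnegative solution with a zero, and it vanishes by the Harnack inequality. The normalized solution is therefore unique, and the whole family converges.

*Local equilibrium.* Let $T$ be continuous. To prove Eq. (27), take any sequences $\epsilon\to0$ and $x_\epsilon\to x_1$. By Eq. (14) and the Hölder estimate, a subsequence of $P(x_\epsilon+\epsilon X,v)$ converges locally uniformly to a limit $P_\infty$. This limit obeys the same decay bound. It solves the stationary Kramers equation on $\mathbb R^{2d}$ with no force and constant temperature $T_0=T(x_1)$.

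Let $\phi$ be smooth with compact support, and let $\phi_t$ be its backward evolution under this free dynamics. It is a Schwartz function, and the evolution commutes with $\nabla_X$. Hence $\int P_\infty\nabla_X\phi=\int P_\infty\nabla_X\phi_t$. Given the initial and final velocities, the displacement is Gaussian with variance asymptotic to $2T_0t$. It follows that $\int|\nabla_X\phi_t|\,dX=O(t^{-1/2})$, uniformly in $v$. Letting $t\to\infty$ gives $\nabla_XP_\infty=0$, so $P_\infty$ is a multiple of $M_{T_0}$.

The convergence $a(x_\epsilon)\to p(x_1)$ fixes the multiple as $\rho_0(x_1)$. Together with the decay bound, this proves Eq. (27).

When $F=0$ and $1\le T\le1+\delta$, Eq. (A3) shows that $a$ is a constant in $[1,1+\delta]$. The same compactness argument applies to any sequence of masses, profiles and points with $\delta\to0$, and it gives $P_\infty=M_1$. This is the uniform statement used in Section IV D.

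## Appendix B: Derivation of the corrector

At constant temperature $T_0$ and zero force, the velocity $v_t$ and the displacement $X_t=\int_0^tv_{t'}dt'$ are jointly Gaussian. This classical fact was recently used in Ref. [22] to compute the current driven by a weak thermal wave. In this appendix, time is measured in units of $m/\gamma$. For $\kappa\ne0$, Eq. (21) is solved by
$$
\varphi=\int_0^\infty E_t\,dt,\qquad E_t=e^{t\mathcal L_\kappa}\hat S=\mathbb E\big[e^{i\kappa\cdot X_t}\hat S(v_t)\,\big|\,v_0=v\big].
$$
For $\kappa=0$ we have $\hat S=0$ and take $\varphi=0$.

*Bounds.* Put $u=1-e^{-t}$ and $q=t-u-u^2/2$. Then $dq/dt=u^2$, $q\ge u^3/3$ and $q\ge t-3/2$. Given $v_0=v$, the means of $X_t$ and $v_t$ are $uv$ and $e^{-t}v$. Per component, their variances are $2T_0q$ and $T_0(1-e^{-2t})$, and their covariance is $T_0u^2$. With $\mu=e^{-t}v+iT_0u^2\kappa$, Gaussian integration gives
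$$
E_t=-\frac{e^{iu\kappa\cdot v-T_0\kappa^2q}}{1+\kappa^2}\Big[\kappa^2\Big(\frac{\mu\cdot\mu}{T_0}-d\,e^{-2t}\Big)+\frac i2\Big(\frac{\mu\cdot\mu}{T_0}-(d+2)e^{-2t}\Big)\kappa\cdot\mu\Big].\tag{B1}
$$
Let $\lambda=e^{-t}+u^2|\kappa|$. Each derivative of $E_t$ that occurs in Eq. (22) is bounded by $C(1+|v|)^3$ times
$$
(1+u^2\kappa^2)\,\frac{\kappa^2\lambda^2+|\kappa|\lambda^3}{1+\kappa^2}\;e^{-\kappa^2q/2}.\tag{B2}
$$

For $|\kappa|\le1$, this is at most $C(|\kappa|e^{-2t}+\kappa^4e^{-\kappa^2t/2})$. The two terms have time integrals $O(|\kappa|)$ and $O(\kappa^2)$.

For $|\kappa|\ge1$, we use $u^2|\kappa|\le\sqrt{3\kappa^2q}$. The expression (B2) is then at most $C(1+u^2\kappa^2)e^{-\kappa^2q/4}$. Its time integral is bounded, because $u^2dt=dq$ and $q\ge t-3/2$. This proves Eq. (22).

For fixed $k$ and $t$, Eq. (B1) gives $\epsilon^{-1}E_t(\epsilon k)\to-\frac i2e^{-3t}k\cdot H_3$, with derivatives. By the bound for $|\kappa|\le1$, the times beyond $t_1$ contribute $O(e^{-2t_1}+\epsilon)$. Equation (31) follows.

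*The kinetic energy correlation.* Let $\varphi_2=\int_0^\infty e^{t\mathcal L_\kappa}H_2\,dt$ and $s=T_0\kappa^2$. When $v_0$ is Maxwellian, $X_t$ has variance $2T_0g(u)$ and covariance $T_0u$ with each of $v_0$ and $v_t$. The covariance of $v_0$ and $v_t$ is $T_0(1-u)$.

The factor $e^{i\kappa\cdot X_t}$ therefore contributes $e^{-sg}$ and shifts both velocities by $iT_0u\kappa$. This shift sends $H_2$ to $H_2+2iu\,\kappa\cdot v-su^2$. Consequently
$$
[H_2\varphi_2]_0=\int_0^1\big[2d(1-u)^2-4su^2(1-u)+s^2u^4\big]\,e^{-sg}\,\frac{du}{1-u}.
$$
Since $g'=u/(1-u)$, integration by parts gives
$$
\int_0^1\frac{s^2u^4}{1-u}e^{-sg}du=3s\!\int_0^1u^2e^{-sg}du,\qquad\int_0^12(1-u)e^{-sg}du=1-s\!\int_0^1u(1-u)e^{-sg}du .
$$
Adding the terms, we find
$$
[H_2\varphi_2]_0=d-s\chi(s)=d-\Lambda .\tag{B3}
$$

*The three averages in Eq. (23).* By orthogonal symmetry, all vector averages below are parallel to $\kappa$. Averaging Eq. (21) gives $\kappa\cdot[v\varphi]_0=0$. Hence $T_0[\nabla_v\varphi]_0=[v\varphi]_0=0$, which is the first formula.

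Next let $\psi=(H_2-2)/2$. Then $\mathcal L_\kappa\psi=\frac i2\kappa\cdot H_3-H_2$ and $[H_2\psi]_0=d$. It follows that
$$
\hat S=-H_2-\frac{\mathcal L_\kappa\psi}{1+\kappa^2},\qquad\varphi=-\varphi_2+\frac{\psi}{1+\kappa^2}.
$$
Since $T_0[\Delta_v\varphi]_0=[H_2\varphi]_0$, Eq. (B3) gives the second formula.

Finally, $\mathcal L_\kappa$ is symmetric for the bilinear form $[f_1f_2]_0$. Multiplying Eq. (21) by $\psi$ and averaging gives
$$
[H_2\varphi]_0-\frac i2\kappa\cdot[H_3\varphi]_0=-\frac{d\,\kappa^2}{1+\kappa^2},\qquad\text{so that}\qquad\frac i2\kappa\cdot[H_3\varphi]_0=\Lambda .
$$
Differentiate $[v\varphi]_0=0$ with respect to $T_0$, using $\partial_0M_{T_0}=H_2M_{T_0}/(2T_0)$. This yields
$$
[v\,\partial_0\varphi]_0=-\frac{[H_3\varphi]_0}{2T_0}=i\kappa\,\chi(T_0\kappa^2),
$$
which is the third formula.
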